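\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{conj}{Conjecture}

\newcommand{\bsq}{{\vrule height .9ex width .8ex depth -.1ex }}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\lb}{\bar{\lambda}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\begin{center}
{\large\bf On the $p$-adic Density of Theta Series}

\bigskip
Claude. Autonomous unpublished manuscript

\bigskip
{\bf Abstract}
\end{center}
Whether a theta series has an integral $n$th root is decided by congruences
modulo prime powers. We determine all the power series that occur, modulo a
prime power $p^e$, as the theta series of an even unimodular lattice.
Only the obvious conditions are needed: every modular form for $\SL_2(\ZZ)$ of
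weight divisible by $4$, with integer coefficients and constant term $1$
(the other coefficients being even if $p=2$), is congruent mod $p^e$ to the
theta series of a {\em single} even unimodular lattice. In particular, if
$p\equiv 3 \pmod 4$, every $p$-adic modular form with integral coefficients
and constant term $1$ is a limit of such theta series. We also prove the
conjectures of Heninger, Rains and Sloane on the weight enumerators of BCH and
Preparata codes, and answer a question of theirs by showing that it is NP-hard,
under randomized reductions, to test if the weight enumerator of a code is an
$n$th power.

\section{Introduction}\label{SecIntro}

In 2005, Heninger, Rains and Sloane \cite{HRS} proved that the theta series of
$E_8$ is the eighth power of a series with integer coefficients, that the theta
series of the Leech lattice is a $24$th power, and similarly for other extremal
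lattices. They showed that such a statement amounts to a congruence modulo a
power of each prime dividing the exponent, and that the same congruences hold
for extremal modular forms, whether or not a lattice exists. This suggests the
general question: which series are theta series of even unimodular lattices
modulo $p^e$?

There are some evident restrictions. Call $f$ {\em $p$-admissible} if it is a
modular form for $\SL_2(\ZZ)$ of weight divisible by $4$, with integer
coefficients and constant term $1$, and if also $f\equiv 1\pmod 2$ when $p=2$.
Our main result, Theorem~\ref{ThMain}, says that there are no others:
\begin{quote}
{\em If $f$ is $p$-admissible and $e\ge 1$, there is an even unimodular lattice
$\Lambda$ such that $\Theta_\Lambda\equiv f \pmod{p^e}$.}
\end{quote}
The congruence is between the entire series, not just their initial terms.
So no congruence modulo a prime power, linear or not, distinguishes the
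coefficients of these theta series from those of arbitrary admissible forms.

The linear version of the question is the classical basis problem: theta series
of even unimodular lattices span the spaces of modular forms concerned
(Waldspurger \cite{Wald}). For individual lattices, the closest work we know
begins with a lattice and finds a form congruent to its theta series. Thus
lattices with a fixed-point-free automorphism of order $p$ have
$\Theta\equiv 1\pmod p$ (\cite{Bayer}, \cite{BN}), and theta series of
$p$-power level are congruent to forms of level one
(\cite{Serre}, \cite{Skoruppa}; see also \cite{BNebe}, \cite{Ringeling}).
The difficulty in going the other way is that theta series can be multiplied,
by taking direct sums, but cannot be added or subtracted.

The dimension of $\Lambda$ must be allowed to grow. A given dimension contains
only finitely many unimodular lattices, and their theta series do satisfy further
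congruences, such as that of Borcherds \cite[\S12]{Borcherds}. Our lattices have
very large dimension, and we learn nothing about the existence of extremal
lattices.

In Section~\ref{SecAvg} we show that, modulo an odd number, an arbitrary
polynomial with coefficient sum $1$ is an average of monomials whose exponents
come from a doubly-even code. This is our substitute for addition.
Section~\ref{SecOdd} uses these codes to build unimodular lattices with
prescribed theta series, up to a power of $\Theta_{\ZZ}$. In
Section~\ref{SecEven} we remove this factor and treat the prime $2$.
Section~\ref{SecCor} gives consequences for $p$-adic modular forms and for
$n$th roots, and a conjecture for composite moduli. The last section, which is
independent of the main theorem, settles the problems on weight enumerators
raised in \cite[\S4]{HRS}.

\paragraph{Notation:}
We write $\Theta_\Lambda(x)=\sum_{u\in\Lambda}x^{u\cdot u}$, where
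$x=e^{\pi i\tau}$, and $|u|^2=u\cdot u$. Let $\theta_2,\theta_3,\theta_4$ be the
Jacobi theta series, so $\theta_3=\Theta_{\ZZ}$, and put
$$
\lambda:=\theta_2^4/\theta_3^4=16x+\cdots,\qquad
\lb:=\theta_4^4/\theta_3^4=1-\lambda,\qquad
\Delta_8:=\theta_2^4\theta_4^4/16=x+\cdots .
$$
The $p$-admissible forms are integer polynomials in
\begin{equation}\label{EqPsi}
\psi:=\Theta_{E_8}=\theta_3^8-16\Delta_8 \quad\mbox{and}\quad
\Delta:=x^2\prod_{k\ge1}(1-x^{2k})^{24}=\theta_3^8\Delta_8^2
\end{equation}
(see \cite[Chaps.~4, 7]{SPLAG}). As in \cite{HRS}, $\PP_n$ is the group of
$n$th powers in $1+x\ZZ[[x]]$ and $\mu_n:=n\prod_{p|n}p$. We will use
\cite[Theorem~1]{HRS}: membership of $f$ in $\PP_n$ depends only on
$f \bmod \mu_n$.

\section{Averages of monomials}\label{SecAvg}

In this section and the next, $m>1$ is an odd integer, and vector spaces are
finite and over $\FF_2$. For $y\in\FF_2$ let $[y]$ be the corresponding integer
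$0$ or $1$; the brackets are omitted around single coordinates. Expanding
$\prod_i(1-(-1)^{y_i})$ gives the familiar identity
\begin{equation}\label{EqAnd}
2^{d-1}y_1\cdots y_d=\sum_{\emptyset\ne I\subseteq\{1,\ldots,d\}}
(-1)^{|I|-1}\Big[\sum_{i\in I}y_i\Big].
\end{equation}
Call a function $w:V\to\ZZ$ a {\em quarter-weight} if
$4w=k_0+\sum_\xi k_\xi[\xi]$, where $\xi$ runs through the nonzero linear forms
on $V$ and the $k$'s are integers, possibly negative. By \eqref{EqAnd}, every
integer polynomial of degree $\le3$ in the coordinates is a quarter-weight.
Let $R:=(\ZZ/m\ZZ)[X,X^{-1}]$.

\begin{theorem}\label{ThAvg}
Let $P:V\to R$ be any function such that each $P(y)$ takes the value $1$ at
$X=1$. Then for some $n$ there is a quarter-weight $w$ on $V\oplus\FF_2^n$,
with $w(0,0)=0$, such that
\begin{equation}\label{EqAvg}
P(y)=2^{-n}\sum_{z\in\FF_2^n}X^{w(y,z)}\qquad\mbox{for all } y\in V .
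\end{equation}
\end{theorem}

Say that $P$ is {\em attainable} if \eqref{EqAvg} holds for some
quarter-weight $w$, with no condition on $w(0,0)$. Attainable functions are
closed under products (use separate $z$'s), under affine substitutions in $y$,
under averaging over some of the coordinates of $y$, and under
$X\mapsto X^{-1}$.

Let $Y=X^{2^j}$, $j\ge0$. Say that $Y$ is {\em $k$-good} if
$Y^{y_1\cdots y_k}$ is attainable, and {\em good} if it is $k$-good for all
$k$. Every such $Y$ is $3$-good. If $Y$ is $k$-good, $k\geq 1$, then:
\begin{itemize}
\item[(a)] $Y^{F(y)}$ is attainable for any integer polynomial $F$ of degree
$\le k$, in any number of variables.
\item[(b)] $Y^2$ is $(k+1)$-good, since $2y_1y_2=y_1+y_2-[y_1+y_2]$.
\item[(c)] Let $Q$ be a polynomial over $\ZZ/m\ZZ$ with $Q(1)=1$ and
$m\deg Q\le 2^s$, and let $a$ be a product of $h$ factors of the form $y_i$ or
$1-y_i$. If $h+s\le k$ then $1+(Q(Y)-1)a$ is attainable.
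\end{itemize}
To see (c), represent the nonconstant coefficients of $2^sQ$ by integers in
$[0,m)$. Their sum is at most $2^s$, and $Q(1)=1$, so $2^sQ$ is a sum of
exactly $2^s$ powers of $Y$, say $\sum_{z\in\FF_2^s}Y^{g(z)}$. Any
integer-valued function on $\FF_2^s$ is an integer polynomial of degree
$\le s$. Now apply (a) to $a\,g(z)$ and average over $z$.

We will deduce Theorem~\ref{ThAvg} from two lemmas.

\begin{lem}\label{LemUp}
Some $Y=X^{2^j}$ is good.
\end{lem}

\paragraph{Proof.}
Choose $s$ with $2^s\ge m$ and let $K:=2^{s+3}$. By (b), some $Y$ is
$(4s+12)$-good. We show that if $Y$ is $k$-good and $k\ge 4s+12$, then $Y$ is
$(k+1)$-good.

Write $y_1\cdots y_{k+1}=ab$, where $a,b$ are monomials of degree at most
$k/2+1$. Define $S\in\ZZ[\frac12][Y]$, of degree $K-2$, by
$$
Y-1=\frac{Y^K-1}{K}+\frac12(Y-1)^2S .
$$
Then $Y^{ab}=1+(Y-1)ab$ is the average of the four functions
$$
1,\qquad 1+\frac4K(Y^K-1)ab,\qquad
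\big(1\pm(Y-1)a\big)\big(1\pm(Y-1)Sb\big),
$$
where the two signs agree. Introduce two new binary variables, and let
$\delta_0,\delta_+,\delta_-$ be the indicator functions of three of their four
values. It follows that $Y^{ab}$ is the average over the new variables of
$$
\Big(1+\frac4K(Y^K-1)\,ab\,\delta_0\Big)
\prod_{\pm}\big(1\pm(Y-1)\,a\delta_\pm\big)
\big(1\pm(Y-1)S\,b\delta_\pm\big).
$$
By (b), $Y^K$ is $(k+s+3)$-good, so the first factor is attainable by (c),
applied to $Y^K$ with $\deg Q=1$ and $h=k+3$. For the other four factors apply
(c) to $Y$: here $m\deg Q\le 2^{2s+3}$ and $h\le k/2+3$, and
$(k/2+3)+(2s+3)\le k$.~~~$\bsq$

\medskip
The next proof uses a standard device for replacing a Boolean function by a
cubic exponential sum (cf. \cite{EK}).

\begin{lem}\label{LemDown}
If $Y^2$ is good then so is $Y$.
\end{lem}

\paragraph{Proof.}
Given $k$, choose $n\ge k$ with $2^n\equiv1\pmod m$. For $t,z\in\FF_2^n$ put
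$z_0:=1$ and
$$
u:=z_k+\sum_{i=1}^k t_i(z_i+z_{i-1}y_i)+\sum_{i=k+1}^n t_iz_i\ \in\ZZ .
$$
Summing first over $t$, we see that the average of $(-1)^u$ over $t,z$ is
$2^{-n}(-1)^{y_1\cdots y_k}$, which is $(-1)^{y_1\cdots y_k}$ mod $m$. Now
$Y^u$ is attainable since $u$ is cubic, and $(Y^2)^{-\lfloor u/2\rfloor}$ is
attainable by (a). Their product is
$\frac12(1+Y)+\frac12(1-Y)(-1)^u$, whose average over $t,z$ is
$Y^{y_1\cdots y_k}$.~~~$\bsq$

\paragraph{Proof of Theorem~\ref{ThAvg}.}
By the lemmas, $X$ is good. For large $n$, each $2^nP(y)$ is a sum of exactly
$2^n$ powers of $X$, as in the proof of (c). So $P$ is attainable by (a).

To arrange that $w(0,0)=0$, apply this result to the function on
$V\oplus\FF_2$ given by $P'(y,0):=1$, $P'(y,1):=2P(y)-1$, obtaining a
quarter-weight $w(y,z_0,z)$. Averaging over $z_0$ as well as $z$ gives $P$.
Since $P'(0,0)=1$, we have $w(0,0,z^*)=0$ for some $z^*$, and we replace $z$ by
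$z+z^*$.~~~$\bsq$

\section{Theta series of unimodular lattices}\label{SecOdd}

Call a polynomial $F$ {\em symmetric} if $F(X)=F(1-X)$. The theta series of an
$N$-dimensional unimodular lattice is $\theta_3^NF(\lambda)$, with $F$
symmetric and $F(0)=F(1)=1$. We prove a converse. Congruences are taken in
$\ZZ[\frac12]((x))$, where $\lambda$ and $\lb$ are units.

\begin{theorem}\label{ThOdd}
Let $m$ be odd and let $F\in(\ZZ/m\ZZ)[X]$ be symmetric, with $F(1)=1$. Then
there is a unimodular lattice $L$, of some dimension $N$, such that
$\Theta_L\equiv\theta_3^NF(\lambda)\pmod m$.
\end{theorem}

The lattices will be those associated with self-dual codes over $\ZZ/4\ZZ$
(cf. \cite{BSC}, \cite{CSZ4}), which we describe as follows. A {\em twist} on
$V$ is a map $t:V\to\frac12\ZZ^N$ such that $t(0)=0$, the map
$c(v):=2t(v)\bmod2\in\FF_2^N$ is linear, and $t(v)\cdot t(v')\in\ZZ$ for all
$v,v'$. It is {\em faithful} if $c$ is injective. Put
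$$
Z(v,v'):=\theta_3^{-N}\sum_{n\in\ZZ^N}(-1)^{n\cdot c(v')}\,x^{|n+t(v)|^2}.
$$
The sum is a product over the coordinates, the $i$th factor being $\theta_3$,
$\theta_2$, $\pm\theta_4$ or $0$ according as $(c(v)_i,c(v')_i)$ is $(0,0)$,
$(1,0)$, $(0,1)$ or $(1,1)$. The signs are all $+$ if $v=0$. Hence
\begin{equation}\label{EqZ}
\begin{gathered}
Z(v,0)=\lambda^{\wt c(v)/4},\qquad Z(0,v)=\lb^{\,\wt c(v)/4},\\
Z(v,v')=0\quad\mbox{if the supports of $c(v)$ and $c(v')$ meet.}
\end{gathered}
\end{equation}
A twist composed with a linear map is a twist. Two twists on the same space,
placed side by side, form a twist, and their functions $Z$ multiply.

\begin{lem}\label{LemTwist}
{\rm (i)} Every injective linear map $c:V\to\FF_2^N$ with doubly-even image
comes from a twist.
{\rm (ii)} For every faithful twist there is an $N$-dimensional unimodular
lattice with theta series $\theta_3^N|V|^{-1}\sum_{v,v'}Z(v,v')$.
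\end{lem}

\paragraph{Proof.}
(i) Lift the images of a basis to vectors $a_1,a_2,\ldots\in\ZZ^N$. Their norms
are divisible by $4$ and their inner products are even. Since they are
independent mod $2$, we may change each $a_i$ in turn by an element of
$2\ZZ^N$ to make $a_i\cdot a_j\equiv0\pmod4$ for all $j<i$. Take
$t(v):=\frac12\sum[v_i]a_i$.

(ii) Let $K:=\{n\in\ZZ^N\mid n\cdot t(v)\in\ZZ\mbox{ for all }v\}$, of index
$|V|$ in $\ZZ^N$. Since $t(v)+t(v')-t(v+v')\in K$, the union of the cosets
$K+t(v)$ is an integral lattice. It contains $K$ with index $|V|$, so is
unimodular. Finally, the indicator function of $K$ is
$|V|^{-1}\sum_{v'}(-1)^{n\cdot c(v')}$.~~~$\bsq$

\medskip
We will approach $F$ by successive corrections, keeping one spare dimension by
which the next correction can be attached. For a faithful twist on
$V\oplus\FF_2$ put
$$
Z_{ij}:=|V|^{-1}\sum_{v,v'\in V}Z\big((v,i),(v',j)\big)\qquad(i,j\in\FF_2).
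$$
Say that a symmetric $D\in(\ZZ/m\ZZ)[X]$ with $D(1)=1$ is {\em represented} if
there are such a twist and an integer $a$ with
$$
Z_{00}\equiv D(\lambda),\qquad Z_{10}\equiv\lambda^a,\qquad
Z_{01}\equiv\lb^{\,a}\pmod m .
$$
The constant $1$ is represented: take $V=0$ and
$t(1)=(\frac12,\frac12,\frac12,\frac12)$.

\begin{lem}\label{LemStep}
Suppose $D$ is represented, and $r\in(\ZZ/m\ZZ)[X]$ is symmetric with $r(1)=0$.
Then there is an $h$ such that
$$
D+\big(X^{M+1}+(1-X)^{M+1}\big)\,r
$$
is represented for all sufficiently large multiples $M$ of $2^h$.
\end{lem}

\paragraph{Proof.}
Let $t$, on $V\oplus\FF_2$, represent $D$. Define $P:\FF_2^2\to R$ by
$$
P(0,0)=P(0,1):=1,\quad P(1,0):=X^{-a}(D+2Xr),\quad P(1,1):=X^{-a}(2-D).
$$
All four values are $1$ at $X=1$, so Theorem~\ref{ThAvg} expresses $P(y,s)$ as
an average over $z\in\FF_2^n$. Write the quarter-weight as $w(u,s)$, where
$u=(y,z)\in U:=\FF_2^{n+1}$. By adding unused coordinates to $z$ we may assume
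that $|U|=2^h\equiv1\pmod m$. Since $w(0,0)=0$, we have
$4w=\sum_\xi k_\xi[\xi]$.

Let $M=2^h\ell$, with $\ell$ so large that $4\ell+k_\xi>0$ for all $\xi$. Encode
$U\oplus\FF_2$ by using each nonzero linear form $\xi$ as a coordinate
$4\ell+k_\xi$ times. A nonzero $(u,s)$ then has weight $4(M+w(u,s))$, and the
supports of any two nonzero codewords meet. By Lemma~\ref{LemTwist}(i) this
encoding comes from a twist $t'$. Define a twist on $(V\oplus U)\oplus\FF_2$ by
$$
t^+(v,u,s):=\big(t(v,y),\,t'(u,s)\big).
$$
It is faithful, since the second part determines $(u,s)$ and the first then
determines $v$.

By \eqref{EqZ}, a pair $(v,u,s)$, $(v',u',s')$ contributes to $Z^+_{ss'}$ only
if $(u,s)$ or $(u',s')$ is zero. Therefore
\begin{align*}
|U|\,Z^+_{00}&=Z_{00}+\sum_{u\ne0}\lambda^{M+w(u,0)}Z_{y0}
+\sum_{u\ne0}\lb^{\,M+w(u,0)}Z_{0y},\\
|U|\,Z^+_{10}&=\sum_{u}\lambda^{M+w(u,1)}Z_{y0},\qquad
|U|\,Z^+_{01}=\sum_{u}\lb^{\,M+w(u,1)}Z_{0y}.
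\end{align*}
Modulo $m$, the sum of $\lambda^{w(u,s)}Z_{y0}$ over all $u\in U$ is the value
at $X=\lambda$ of
$$
H_s:=\tfrac12\big(P(0,s)\,D+P(1,s)\,X^a\big),
\qquad\mbox{that is,}\quad H_0=D+Xr,\quad H_1=1 .
$$
Since $D$ is symmetric, the sum of $\lb^{\,w(u,s)}Z_{0y}$ is likewise
$H_s(\lb)$. For $s=0$, the term $u=0$ of either sum is $D(\lambda)$. Hence
$$
Z^+_{00}\equiv D(\lambda)+\lambda^{M+1}r(\lambda)+\lb^{\,M+1}r(\lb),\qquad
Z^+_{10}\equiv\lambda^M,\qquad Z^+_{01}\equiv\lb^{\,M},
$$
and $r(\lb)=r(\lambda)$.~~~$\bsq$

\paragraph{Proof of Theorem~\ref{ThOdd}.}
Suppose $D$ is represented and $r:=F-D$ is divisible by $d$, where $d\,|\,m$.
This holds for $D=1$, $d=1$. If $d<m$, let $p$ be a prime dividing $m/d$.
Apply Lemma~\ref{LemStep}, taking $M+1$ to be a large power of $p$ which is
congruent to $1$ mod $2^h$. Then
$$
X^{M+1}+(1-X)^{M+1}\equiv1\pmod p ,
$$
so the new polynomial is congruent to $F$ mod $pd$. After finitely many steps
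$F$ is represented. Restrict the twist to $V\oplus0$ and apply
Lemma~\ref{LemTwist}(ii).~~~$\bsq$

\section{Theta series of even unimodular lattices}\label{SecEven}

\begin{theorem}\label{ThMain}
Let $p$ be a prime, $e\ge1$, and let $f$ be a $p$-admissible modular form. Then
there is an even unimodular lattice $\Lambda$ with
$\Theta_\Lambda\equiv f\pmod{p^e}$.
\end{theorem}

For odd $p$ we need some standard facts about shadows (\cite{CSshadow},
\cite{RS}). Let $L$ be an odd unimodular lattice of dimension $N$, with even
sublattice $L_0$ and shadow $L_0^*\setminus L$. Then $g=\Theta_L$ has the form
\begin{equation}\label{EqHecke}
g=\sum_{0\le i\le N/8}a_i\,\theta_3^{N-8i}\Delta_8^i,\qquad a_i\in\ZZ ,
\end{equation}
and the theta series of the shadow is the series $g^*$ obtained by substituting
$\theta_2$ for $\theta_3$ and $-\theta_3^4\theta_4^4/16$ for $\Delta_8$. The
map $g\mapsto g^*$ is multiplicative, and by \eqref{EqPsi} it fixes $\psi$ and
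$\Delta$. For any $g$ of the form \eqref{EqHecke} put
$$
\EE(g):=\tfrac12\big(g(x)+g(-x)+g^*(x)\big).
$$
Then $\EE(fg)=f\,\EE(g)$ if $f$ is admissible. Also, since
$\Delta_8=x+\cdots$, the residue of $g$ modulo an odd $m$ determines the $a_i$
mod $m$. So for given $N$ it determines $\EE(g)$ mod $m$.

If $8\,|\,N$, the shadow consists of two cosets of $L_0$, each of which
together with $L_0$ forms an even unimodular lattice. If $L$ has a vector of
norm $1$, the reflection in this vector exchanges the two cosets. In this case
we write $L^+$ for either lattice, and $\Theta_{L^+}=\EE(\Theta_L)$.

\begin{lem}\label{LemHasse}
Let $p$ be an odd prime and $j\ge0$. There is a unimodular lattice $B$, of
dimension divisible by $8$ and having $\ZZ^{j+1}$ as a direct summand, such
that $\Theta_{B^+}\equiv1\pmod p$.
\end{lem}

\paragraph{Proof.}
We begin with a lattice of the kind used in \cite{Bayer}, \cite{BN}. Choose
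$\alpha,\beta\in\FF_p$ with $\alpha^2+\beta^2=-1$, and glue four copies of
$A_{p-1}$ by the self-dual code generated by $(1,0,\alpha,\beta)$ and
$(0,1,-\beta,\alpha)$. The result $E$ is unimodular, and is even because it
contains an even lattice with odd index. The cyclic shift of the $p$
coordinates of $A_{p-1}$ acts trivially on the glue group and fixes no nonzero
vector. Applying it to all four copies shows that $\Theta_E\equiv1\pmod p$.

Let $v\in E$ be the sum of two orthogonal roots, and let
$E_v:=\{u\in E\mid u\cdot v\mbox{ is even}\}$. Then $A:=E_v\cup(E_v+v/2)$ is
unimodular, has even sublattice $E_v$, and contains the vector $v/2$ of norm
$1$. So $A^+\cong E$. Let $q>j$ be a power of $p$ and let $B$ be the direct sum
of $q$ copies of $A$. With $g=\Theta_A$ we have
$$
\Theta_{B^+}=\tfrac12\big(g(x)^q+g(-x)^q+g^*(x)^q\big)
\equiv\EE(g)^q=\Theta_E^{\,q}\equiv1\pmod p .~~~\bsq
$$

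\paragraph{Proof of Theorem~\ref{ThMain} for $p$ odd.}
Let $f$ have weight $d/2$, so $8\,|\,d$. Since
$\Delta_8=\theta_3^8\lambda\lb/16$, \eqref{EqPsi} shows that
$f=\theta_3^dF(\lambda)$, where $F\in\ZZ[\frac12][X]$ is symmetric and
$F(1)=F(0)=1$. By Theorem~\ref{ThOdd}, after adding copies of $\ZZ$ if
necessary, there are $j\ge0$ and a unimodular lattice $L$ of dimension $d+j$
with
$$
\Theta_L\equiv\theta_3^{\,j}f\pmod{p^e}.
$$
Take $B$ from Lemma~\ref{LemHasse} and write $B=\ZZ^j\oplus B_1$. Then
$L_1:=L\oplus B_1$ has dimension $d+\dim B$, contains a vector of norm $1$,
and satisfies $\Theta_{L_1}\equiv f\,\Theta_B$. Therefore
$$
\Theta_{L_1^+}\equiv\EE(f\,\Theta_B)=f\,\Theta_{B^+}\pmod{p^e}.
$$
Since $\Theta_{B^+}\equiv1\pmod p$, its $p^{e-1}$th power is $1$ mod $p^e$. So
we may take for $\Lambda$ the direct sum of $L_1^+$ and $p^{e-1}-1$ copies of
$B^+$.~~~$\bsq$

\medskip
The prime $2$ is easier, because theta series mod $2^e$ form a group.

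\paragraph{Proof of Theorem~\ref{ThMain} for $p=2$.}
Let $T:=\Delta/\psi^3=x^2+\cdots$. A $2$-admissible form of weight $4k$ is
$\psi^k$ times an element of $1+2T\ZZ[T]$, which we call its {\em
normalization}. Every element of the group $G:=1+2T(\ZZ/2^e\ZZ)[T]$ has finite
order, so the normalized theta series of even unimodular lattices form a
subgroup $H$. Since $\psi=\Theta_{E_8}$ also has finite order mod $2^e$, it is
enough to prove that $H=G$.

Let $t:=\frac13(2,2,2,2,1,1,0,0)$. In the usual coordinates, $t\notin E_8$,
$3t\in E_8$ and $|t|^2=2$. The coset $E_8+t$ has three minimal vectors, of norm
$\frac23$, namely $\frac13(-1^4,1^2,0^2)$, $\frac16(1^4,-1^2,3^2)$ and
$\frac16(1^4,-1^2,-3^2)$, where exponents denote repetition. For
$a,b\in\ZZ/3\ZZ$ put
$$
z(a,b):=\sum_{u\in E_8}e^{2\pi ib\,u\cdot t}\,x^{|u+at|^2}=z(-a,-b).
$$
Given a linear code $C\subseteq\FF_3^N$, take the sublattice of $E_8^N$ having
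integral inner products with all the vectors $(c_1t,\ldots,c_Nt)$, $c\in C$,
and adjoin these vectors to it. As in Lemma~\ref{LemTwist} we obtain a
unimodular lattice, now even, with theta series
\begin{equation}\label{EqTern}
\frac1{|C|}\sum_{a,b\in C}\ \prod_{i=1}^Nz(a_i,b_i).
\end{equation}

The substitution $\tau\mapsto\tau+1$ takes $z(a,b)$ to $z(a,a+b)$, and by
Poisson summation $\tau\mapsto-1/\tau$ takes it to $\tau^4z(-b,a)$. So the
elementary symmetric functions of the four series
$$
z(0,1)=1+\cdots,\qquad z(1,b)=3e^{2\pi ib/3}x^{2/3}+\cdots\quad(b=0,1,2)
$$
are modular forms for $\SL_2(\ZZ)$ of weights $4,8,12,16$. From the leading
terms, they are $\psi$, $0$, $\gamma\Delta$ and $27\psi\Delta$, for some
constant $\gamma$. Write the $k$th power sum of the four series as
$\psi^ks_k$. By Newton's identities,
$$
s_0=4,\quad s_1=s_2=1,\quad s_3=1+3\gamma T,\quad
s_{k+4}=s_{k+3}+\gamma Ts_{k+1}-27Ts_k .
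$$
For the repetition code of length $k\geq1$, the normalization of \eqref{EqTern}
is
\begin{equation}\label{EqRep}
\tfrac13(1+2s_k).
\end{equation}
When $k=3$ the lattice has dimension $24$ and has $720+2\gamma$ roots. This
number is a multiple of $24$ \cite[Chap.~16]{SPLAG}, so $\gamma$ is an even
integer. Thus $s_k\in\ZZ[T]$ and
$$
s_1\equiv s_2\equiv s_3\equiv1,\qquad s_{k+4}+s_{k+3}\equiv Ts_k\pmod2 .
$$
The span of the $s_k$ ($k\ge1$) mod $2$ contains $1$ and is closed under
multiplication by $T$, so is $\FF_2[T]$. By the same recurrence, the $s_k+1$
span $T\FF_2[T]$. Since \eqref{EqRep} is $1+2(s_k+1)$ mod $4$, every
$1+2Tg$, $g\in\ZZ[T]$, is a normalized theta series mod $4$.

Next consider the two-dimensional code whose coordinates are the linear forms
$u,v$, each taken $k$ times, and $u+v,u-v$, each taken $l$ times, where
$l>k\ge0$. It has four words of weight $k+2l$ and four of weight $2k+l$. The
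group of order $8$ generated by the sign changes and the exchange of $u,v$
acts freely on the linearly independent pairs $(a,b)$ in \eqref{EqTern} and
preserves the summand. So these pairs contribute nothing mod $8$, and the
normalization of \eqref{EqTern} is
$$
1+4(s_{k+2l}+s_{2k+l})\pmod8 .
$$
The choices $l=k+1$, $k+2$, $k+3$ give the pairs of indices $\{3k+1,3k+2\}$,
$\{3k+2,3k+4\}$ and $\{3k+3,3k+6\}$. These link every positive integer to $1$
or to $3$, and $s_1\equiv s_3\equiv1$. Hence every $1+4Tg$ is a normalized theta
series mod $8$.

By repeated squaring, every $1+2^iTg$ is a normalized theta series mod
$2^{i+1}$ for all $i\ge2$, as well as for $i=1$. It follows by successive
approximation that $H=G$.~~~$\bsq$

\section{$p$-adic modular forms and $n$th roots}\label{SecCor}

A $p$-adic modular form, in the sense of Serre \cite{Serre}, is a limit of
modular forms for $\SL_2(\ZZ)$ with rational coefficients, the coefficients
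converging $p$-adically and uniformly.

\begin{cor}\label{CorDense}
The uniform $p$-adic limits of theta series of even unimodular lattices are
precisely those $f\in1+2x^2\ZZ_p[[x^2]]$ which are limits of rational modular
forms of weights divisible by $4$. If $p\equiv3\pmod4$, these are all the
$p$-adic modular forms in $1+x^2\ZZ_p[[x^2]]$.
\end{cor}

\paragraph{Proof.}
The condition is clearly necessary. Suppose $f\equiv g\pmod{p^e}$, where $g$ is
a rational form of weight divisible by $4$. The coefficients of $g$ in the
basis $\psi^i\Delta^j$ are $p$-integral. Replacing them by congruent integers,
the first by $1$, we obtain a $p$-admissible form, and Theorem~\ref{ThMain}
applies. If $p\equiv3\pmod4$, the normalized Eisenstein series of weight
$3(p-1)\equiv2\pmod4$ is $1$ mod $p$. Multiplying by its $p^e$th power changes
the weight of a form by $2$ mod $4$ without changing the form mod
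$p^e$.~~~$\bsq$

\medskip
Thus every integral root of prime-power order that occurs for an admissible
form also occurs, to any desired accuracy, for a lattice.

\begin{cor}\label{CorRoots}
Let $n=p^k$, $e\ge1$, and let $f\in\PP_n$ be $p$-admissible. Then there is an
even unimodular lattice $\Lambda$ with $\Theta_\Lambda\in\PP_n$ and
$\Theta_\Lambda^{1/n}\equiv f^{1/n}\pmod{p^e}$.
\end{cor}

\paragraph{Proof.}
Choose $\Lambda$ with $\Theta_\Lambda/f\equiv1\pmod{p^{e+k+1}}$. For $r\ge1$,
$\binom{1/n}{r}p^{(e+k+1)r}$ is an integer divisible by $p^e$, so
$(\Theta_\Lambda/f)^{1/n}\in1+p^ex\ZZ[[x]]$.~~~$\bsq$

\paragraph{Examples.}
(1) Every extremal modular form of weight divisible by $4$ is a theta series
modulo every prime power, including those which have negative coefficients
\cite{MOS}.

(2) The theta series $\Theta_{24}=\psi^3(1-720T)$ of the Leech lattice is $1$
mod $13$. Taking $f=\Theta_{24}+\Delta$, we obtain an even unimodular lattice
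in which the number of vectors of norm $2n$ is congruent mod $13$ to
Ramanujan's $\tau(n)$, for all $n\ge1$.

(3) It is asked in \cite[\S3]{HRS} whether the coefficients of roots of theta
series have an interpretation. Here is a $p$-adic one for
$\Theta_{24}^{1/24}=\psi^{1/8}(1-720T)^{1/24}$. Modulo $3^e$ or $5^e$, the first
factor is a positive integral power of $\psi$, and the binomial series for the
second is a polynomial in $T$. So modulo any power of $3$, or any power of $5$,
the coefficients of $\Theta_{24}^{1/24}$ count the vectors of an even
unimodular lattice.

\medskip
Theorem~\ref{ThOdd} holds for all odd moduli, but Lemma~\ref{LemHasse} treats
one prime at a time, and we have not been able to prove the following.

\begin{conj}
If $f$ is $2$-admissible, then for every integer $m\ge1$ there is an even
unimodular lattice $\Lambda$ with $\Theta_\Lambda\equiv f\pmod m$.
\end{conj}

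\section{Weight enumerators of codes}\label{SecCodes}

In this section $m$ is any positive integer, and
$W_C(x):=\sum_{c\in C}x^{\wt(c)}$. The orbit counting applied to the
Reed-Muller codes $RM(r,m)$ in \cite[\S4]{HRS} can be made to give more.

\begin{theorem}\label{ThTrans}
Let $C$ be a binary code, not necessarily linear, whose coordinates are indexed
by $\FF_2^m$. If $C$ is invariant under translations and contains $RM(r,m)$,
$0\le r\le m$, then $W_C\equiv(1+x)^{2^m}\pmod{2^{r+1}}$, and so
$W_C\in\PP_{2^r}$.
\end{theorem}

\paragraph{Proof.}
A word with at most $2^r$ distinct translates is a function of at most $r$
linear forms, so lies in $RM(r,m)$. The words outside $C$ therefore fall into
orbits whose sizes are multiples of $2^{r+1}$. The last assertion follows from
\cite[Theorem~1]{HRS}.~~~$\bsq$

\medskip
Part (i) below is Conjecture~2 of \cite{HRS}, and part (ii) implies the
statement about Preparata codes which precedes it there.

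\begin{cor}
{\rm (i)} Let $C$ be the extended narrow-sense primitive BCH code of length
$2^m$ obtained from designed distance $2t-1$, and let $2t\le2^s\le2^m$. Then
$W_C\in\PP_{2^{m-s}}$.
{\rm (ii)} The weight enumerator of the Preparata code of length $2^m$
$(m\ge4$ even$)$ is in $\PP_{2^{m-3}}$.
\end{cor}

\paragraph{Proof.}
(i) The code is defined by $\sum_{\alpha}c_\alpha\alpha^i=0$ for
$0\le i\le2t-2$, where $\alpha$ runs through $\FF_{2^m}$, so is invariant under
translations. Each such $i$ has at most $s-1$ ones in binary, so $\alpha^i$ has
degree at most $s-1$ over $\FF_2$. Hence
$C\supseteq RM(s-1,m)^\perp=RM(m-s,m)$.

(ii) By \cite{BLW}, the code consists of the pairs $(A,B)$ of subsets of
$\FF_{2^{m-1}}$ of even size such that $\sum_Aa=\sum_Bb$ and
$\sum_Aa^3+\sum_Bb^3=(\sum_Aa)^3$. These conditions involve only the inner
products of the word with functions of degree $\le2$. So the code is a union of
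cosets of $RM(m-3,m)$, including the zero coset, and it lies in $RM(m-2,m)$.
Each of these cosets is fixed by all translations.~~~$\bsq$

\medskip
Section~4 of \cite{HRS} closes by asking for a simple test of whether the
weight enumerator of a code is an $n$th power. There is unlikely to be one.

\begin{theorem}\label{ThHard}
Fix $n\ge2$ and a prime $p$ dividing $n$. From a $3$-CNF formula $\Phi$ one can
compute in polynomial time a generator matrix of a binary linear code $C$ such
that $W_C\in\PP_n$ if and only if $p$ divides the number $\#\Phi$ of satisfying
assignments.
\end{theorem}

In particular such a test distinguishes formulas with no solution from those
with exactly one, and by the theorem of Valiant and Vazirani \cite{VV} this is
NP-hard under randomized reductions.

\paragraph{Proof.}
Conjoin $\Phi$ with a fixed $3$-CNF formula in new variables having $\mu_n/p$
solutions, so that there are $g:=\#\Phi\cdot\mu_n/p$ solutions in all. Let
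$P_1(y),\ldots,P_M(y)$ be the truth values of the clauses, regarded as integer
polynomials of degree $\le3$. Let $z=(y,b)$, where $b\in\FF_2^M$. By
\eqref{EqAnd},
$$
w(z):=8\sum_{i=1}^Mb_iP_i(y)=\sum_\xi k_\xi[\xi(z)],
$$
with integers $k_\xi$ satisfying $\sum|k_\xi|=O(M)$. Encode $(z,t)$,
$t\in\FF_2$, by $k_\xi$ copies of $\xi(z)$ for each $k_\xi>0$, by $|k_\xi|$
copies of $\xi(z)+t$ for each $k_\xi<0$, and by all the pairs $z_i$, $z_i+t$.
This encoding is injective, and $(z,1)$ has weight $c+w(z)$ for a constant
$c>0$.

For $j\in\FF_2$ let $C_j$ be the subcode defined by $\sum b_i=jt$, with weight
enumerator $W_j$. The words with $t=0$ are common to both, so
$$
W_0-W_1=x^c\sum_y\prod_{i=1}^M\big(1-x^{8P_i(y)}\big)=g\,x^c(1-x^8)^M .
$$
Let $C$ be the direct sum of $C_0$ and $n-1$ copies of $C_1$. Then
$W_C\in\PP_n$ if and only if $W_0/W_1\in\PP_n$. If $p\,|\,\#\Phi$, this
quotient is $1$ mod $\mu_n$ and so is in $\PP_n$. Otherwise it is $1$ mod $p^k$
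but not mod $p^{k+1}$, where $p^k$ exactly divides $n$. But if a series
$h^{p^k}$ is $1$ mod $p$, then $h\equiv1\pmod p$, and so
$h^{p^k}\equiv1\pmod{p^{k+1}}$. Hence $W_0/W_1\notin\PP_n$.~~~$\bsq$

\end{document}
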